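# Springer fibres are pure Tate: a short proof via Gabriel's theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of Eberhardt's theorem that the motive of a Springer fibre is pure Tate, and extend it to all good characteristics. The known proof rests on a long computation of De Concini, Lusztig and Procesi for the exceptional groups. We replace that computation by Gabriel's theorem on Dynkin quivers and some classical projective geometry.

## 1. Introduction

Let $G$ be a connected reductive group over an algebraically closed field $k$ whose characteristic is zero or good for $G$. Let $\mathcal B$ be its flag variety. For a nilpotent $e\in\mathfrak g$, let $\mathcal B_e=\{B\in\mathcal B: e\in\operatorname{Lie}B\}$ be the Springer fibre.

**Theorem.** *Let $\Lambda$ be a commutative ring. Assume that the exponential characteristic of $k$ is invertible in $\Lambda$, or that $k$ admits resolution of singularities. Let $S\subset G$ be a torus, possibly trivial, that preserves $ke$. Then the motive $M(\mathcal B_e^S)\in DM(k,\Lambda)$ is pure Tate, that is, a finite direct sum of motives $\Lambda(n)[2n]$ with $n\ge0$.*

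### Previous results

For $S=1$ this is the main theorem of Eberhardt [E, Theorem 1.1]. In characteristic $p$, he assumes in addition that $p>3(h+1)$ for the Coxeter number $h$ of every exceptional factor. He then deduces his motivic derived Springer correspondence by a tilting argument, which we leave unchanged.

His proof follows De Concini, Lusztig and Procesi [DLP], who showed over $\mathbb C$ that the homology of $\mathcal B_e$ is even, torsion-free and algebraic. Classical groups are treated by affine pavings [DLP], [J, §11].

For exceptional groups, one reduces to varieties $X_U$ indexed by the Borel-stable subspaces $U$ of a prehomogeneous vector space. Blow-ups relate the $X_U$ along the edges of a graph, and an involved case-by-case computation in [DLP] shows that the graph connects each $U$ to an easy one. Eberhardt cites this computation and carries it over to motives using the slice filtration.

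Over $\mathbb C$, affine pavings are now known up to type $E_7$ [DM]. Uniform arguments exist for $K$-theory [BMR] and rational cohomology [Ka], but they do not give the integral motive. I know of no earlier proof for $E_8$ that avoids the computation in [DLP].

### What is new

The new ingredient is Proposition 4, which treats all subspaces $U$ at once. To apply it, one only has to attach two suitable partial flags to $e$. For the hardest orbit, $E_8(a_7)$, this comes down to five points in $\mathbb P^3$ and two dimension counts.

The proof uses no graph of subspaces, blow-ups, slice filtration or paving theorem. It is not case-free: it uses the Bala–Carter list, from which eleven orbits remain. All eleven are treated in full in §6.

The reduction in §3 is that of [DLP, §3], and we reprove it. Projecting a flag to its first line, as in §4, is standard. The use of quivers to count orbits on triples of flags comes from [MWZ]. The configurations of four and five points in §6 are those of [WY].

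## 2. Chow groups under field extension

Varieties are reduced but may be reducible. An *affine fibration* is a Zariski-locally trivial fibration in affine spaces. A variety is *filtered by* $Y_1,\dots,Y_m$ if these are the successive differences of a chain of closed subsets exhausting it.

Call a variety $Y$ **CK** if $CH_*(Y)\to CH_*(Y_K)$ is surjective for every finitely generated field extension $K/k$. This is Totaro's weak Chow–Künneth property. We use his form of the Bloch–Srinivas decomposition of the diagonal [T, Theorem 4.1 and the remark after it]:

> **(T)** A smooth projective variety is CK if and only if its Chow motive with integer coefficients is a finite direct sum of Tate motives.

**Lemma 1.**

1. *An open subset of a CK variety is CK. A variety filtered by CK varieties is CK.*
2. *If $Y'\to Y$ is an affine fibration or a $\mathbb G_m$-torsor, then $Y'$ is CK if and only if $Y$ is.*
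3. *If $H$ is a connected linear algebraic group and $R$ is a closed connected solvable subgroup, then $H/R$ is CK.*
4. *For such a group $H$, if $H\times Y$ is CK, then so is $Y$.*

*Proof.* (1) follows from the localization sequence.

(2) For an affine fibration, pullback is an isomorphism on Chow groups [EKM, Theorem 52.13]. For a $\mathbb G_m$-torsor with first Chern class $c$, we have $CH_*(Y'_K)=CH_*(Y_K)/c\cdot CH_*(Y_K)$, with a shift in degree. One implication is immediate. The other follows by descending induction on the dimension of cycles.

(3) A connected solvable group is an iterated extension of copies of $\mathbb G_a$ and $\mathbb G_m$. By (2), $H/R$ is therefore CK if and only if $H$ is. So we may take $R$ to be a Borel subgroup and use the Bruhat decomposition.

(4) Pullback from $Y$ to $H\times Y$ is split by the Gysin map of $\{1\}\times Y$, compatibly with field extension. ∎

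We also use the Białynicki-Birula theorem [BB], [Mi, Theorem 13.47]. If $\mathbb G_m$ acts on a smooth quasi-projective variety, then the attracting set of each fixed component is an affine fibration over that component. Its fibres are equivariantly isomorphic to representations with positive weights.

## 3. Reduction to distinguished elements

Replacing $G$ by a group with the same adjoint group does not change the varieties $\mathcal B_e^S$ [J, §2.7]. So we may take $G$ to be a product of general linear groups and simply connected simple groups not of type $A$.

Let $T_e$ be a maximal torus of the centralizer of $e$. Put $G'=Z_G(T_e)$, with flag variety $\mathcal B'$. Then $e$ is distinguished in $\mathfrak g'$. It has an associated cocharacter $\tau:\mathbb G_m\to G'$, whose weight spaces satisfy [J, §§5.3, 5.8]
$$e\in\mathfrak g(2),\qquad [\mathfrak g(i),e]=\mathfrak g(i+2)\quad\text{for } i\ge0. \tag{$*$}$$

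**Proposition 2.** *The projective variety $(\mathcal B'_e)^\tau$ is smooth, and $\mathcal B_e^S$ is filtered by affine fibrations over connected components of $(\mathcal B'_e)^\tau$.*

*Proof.* The torus $S'=\tau(\mathbb G_m)T_e$ is maximal in the stabilizer of $ke$. After conjugating, we may assume $S\subset S'$.

Choose a cocharacter $\sigma$ of $T_e$ with centralizer $G'$, and put $\lambda=n\tau+\sigma$ with $n\gg0$. Then $\lambda$ and $S'$ have the same centralizer, hence the same fixed points on $\mathcal B$. Since $\mathcal B^{T_e}$ is a disjoint union of copies of $\mathcal B'$, the variety $\mathcal B_e^\lambda$ is a disjoint union of copies of $(\mathcal B'_e)^\tau$.

Let $P$ be the parabolic subgroup whose Lie algebra is the sum of the $\lambda$-weight spaces of weight $\ge0$. Let $W\subset\mathfrak g$ be the sum of those of weight $\ge2n$. The operator $\operatorname{ad}e$ preserves $\sigma$-weights, so $(*)$ gives $[\mathfrak p,e]=W$. Thus the orbit map $P\to W$ of $e$ is smooth.

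Let $O$ be one of the finitely many $P$-orbits on $\mathcal B$, and put $Y=O\cap\mathcal B_e$. The variety
$$\{(B,w)\in O\times W: w\in\operatorname{Lie}B\}$$
is a homogeneous vector bundle over $O$. Its pullback along $P\to W$ is isomorphic to $P\times Y$. Hence $Y$ is smooth, and so are $Y^S$ and $Y^\lambda$.

Every point of $O$ has a limit under $\lambda(t)$ as $t\to0$. This limit lies in $O^\lambda$, which is a connected component of $\mathcal B^\lambda$. Since $Y^S$ is closed in $O$, the Białynicki-Birula theorem decomposes it into affine fibrations over the components of $Y^\lambda$. Finally, $Y^\lambda$ is open and closed in $\mathcal B_e^\lambda$, and the varieties $Y^S$ filter $\mathcal B_e^S$. ∎

The rest of the paper proves the following statement.

**Proposition 3.** *For all $G$, $e$ and $S$ as in the Theorem, $\mathcal B_e^S$ is CK.*

*Proof of the Theorem from Proposition 3.* Each component $X$ of $(\mathcal B'_e)^\tau$ is smooth, projective and CK. So $M(X)$ is pure Tate by (T).

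Under our hypothesis on $\Lambda$, motives with compact support satisfy localization and duality [MVW, Lecture 16], [Ke, §5.3]. An affine fibration $Y\to X$ of rank $r$ has $M^c(Y)\cong M(X)(r)[2r]$, by homotopy invariance and duality. Moreover,
$$\operatorname{Hom}(\Lambda(a)[2a],\Lambda(b)[2b+1])=0\quad\text{for all }a,b.$$
Hence the localization triangles for the filtration in Proposition 2 split, and $M(\mathcal B_e^S)=M^c(\mathcal B_e^S)$ is pure Tate. ∎

## 4. The induction

We prove Proposition 3 by induction on $\dim\mathcal B$, the case of a torus being trivial. By Proposition 2 and Lemma 1, it suffices to show that $(\mathcal B'_e)^\tau$ is CK. If $G'\neq G$, this holds by induction. So we may assume that $e$ is distinguished, and we must treat $\mathcal B_e^\tau$.

By (T), a product of smooth projective CK varieties is CK. So we may also assume that the root system is irreducible.

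### Classical groups

In the natural representation, the Jordan blocks of a distinguished $e$ have distinct sizes [J, §§4.1–4.2]. On the kernel of a block of size $m$, the cocharacter $\tau$ has weight $m-1$. Therefore $\ker e$ contains only finitely many $\tau$-stable lines.

Send each Borel subgroup to the line it stabilizes. This maps $\mathcal B_e^\tau$ to that finite set of lines. The fibre over $\ell$ is the $\tau$-fixed locus in the Springer fibre of the image of $e$ in the Levi quotient of $\operatorname{Stab}(\ell)$. Each fibre is CK by induction, so $\mathcal B_e^\tau$ is CK.

### Exceptional groups

We may now take $G$ adjoint, which does not change $\mathfrak g$ in good characteristic. Put
$$L=Z_G(\tau),\qquad V=\mathfrak g(2),\qquad A=\operatorname{Stab}_L(e).$$
We use the Bala–Carter classification, which holds in good characteristic [J, §§4–5], [Pr]. It says that $\dim L=\dim V$, and that $\tau$ labels the simple roots by $0$ and $2$ according to one of the 26 exceptional diagrams in [C, §5.9]. By $(*)$,
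$$\mathfrak l\longrightarrow V,\quad y\longmapsto[y,e],\quad\text{is an isomorphism.} \tag{$**$}$$

So $A$ is finite, and $e$ is *general*: it lies in every nonempty $L$-stable open subset of $V$. A central element of $L$ that fixes $e$ acts trivially on $V$. All simple roots are then trivial on it, so it equals $1$. Thus $A$ embeds in the adjoint group $L_{\rm ad}$.

Each connected component of $\mathcal B^\tau$ is a copy of the flag variety $\mathcal F$ of $L$. Fix one. The spaces $U_B=V\cap\operatorname{Lie}B$ form an $L$-equivariant subbundle $U\subset\mathcal F\times V$. We must show that
$$X=\{B\in\mathcal F: e\in U_B\}$$
is CK.

Suppose first that some simple root $\alpha$ labelled $2$ has no neighbour labelled $0$. Let $G_1\supset L$ be the maximal Levi subgroup omitting $\alpha$. Then $V=(V\cap\mathfrak g_1)\oplus\mathfrak g_\alpha$ as an $L$-module. Each $U_B$ splits accordingly, and $U_B\cap\mathfrak g_\alpha$ does not depend on $B$. So $X$ is either empty or open and closed in the $\tau$-fixed locus of a Springer fibre of $G_1$. It is CK by induction.

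This disposes of 15 diagrams. Here are the other eleven, in Bourbaki numbering.

| Orbit | Labels | $V$ |
|---|---|---|
| $G_2(a_1)$ | 02 | $\operatorname{Sym}^3k^2$ |
| $F_4(a_2)$ | 0202 | $(k^2\otimes\operatorname{Sym}^2D)\oplus D$, with $\dim D=2$ |
| $F_4(a_3)$ | 0200 | $k^2\otimes\operatorname{Sym}^2k^3$ |
| $E_6(a_3)$ | 200202 | $1\to2\rightrightarrows2\to1$ |
| $E_8(a_4)$ | 20020202 | $1\to2\rightrightarrows2\to2\to1$ |
| $E_7(a_5)$ | 0002002 | $3\rightrightarrows3\to1$ |
| $E_8(a_6)$ | 00020020 | $3\rightrightarrows3\to2$ |
| $E_7(a_4)$ | 2002002 | $1\to2\rightrightarrows3\to1$ |
| $E_8(a_5)$ | 20020020 | $1\to2\rightrightarrows3\to2$ |
| $E_8(b_6)$ | 00020002 | $3\rightrightarrows4\to1$ |
| $E_8(a_7)$ | 00002000 | $\operatorname{Hom}(k^4,\bigwedge^2k^5)$ |

The last column is read off the diagram, with one summand for each node labelled $2$. An arrow $a\to b$ denotes the summand $\operatorname{Hom}(k^a,k^b)$. A double arrow denotes the space $k^2\otimes\operatorname{Hom}(k^a,k^b)$ of pencils of maps.

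The group $L\subset GL(V)$ is generated by the general linear groups of the spaces involved, including the $k^2$ of the pencil, and by the scalars on each summand. In every case
$$L_{\rm ad}=\prod_i PGL_{n_i}\quad\text{with all } n_i\le5.$$

## 5. Two flags suffice

Call a parabolic subgroup $P\subset L$ **adapted** if $e$ lies in a $P$-stable linear subspace $W_P\subset V$ of codimension $\dim L/P$. For example, $L$ is adapted.

**Proposition 4.** *Let $P$ and $Q$ be adapted. Suppose that, in each factor $PGL_{n_i}$, the group $P$ is the stabilizer of a flag of at most two subspaces and $Q$ is the stabilizer of at most one subspace. If $A\cap P\cap Q=1$, then $X$ is CK.*

*Proof.* Put $H=P\cap Q$ and $W=W_P\cap W_Q$. The group $H$ is connected, with Lie algebra $\mathfrak p\cap\mathfrak q$.

*Step 1: the orbit map $H\to W$, $h\mapsto he$, is an open immersion.* The isomorphism $(**)$ sends $\mathfrak p$ into $W_P$, and onto it by dimension. The same holds for $\mathfrak q$ and $W_Q$. So it sends $\mathfrak p\cap\mathfrak q$ onto $W$, and the orbit map is étale. It is injective because $A\cap H=1$.

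*Step 2: $H$ has finitely many orbits on $\mathcal F$, and each is CK.* One subspace, a flag of two subspaces and a complete flag in $k^n$ form a representation of a star-shaped quiver. Its arms have $1$, $2$ and $n-1$ vertices besides the centre. For $n=5$ this is the Dynkin diagram $E_8$, and for $n<5$ it is a subdiagram. By Gabriel's theorem [G], such a quiver has finitely many isomorphism classes of representations of each dimension. Applying this in each factor shows that there are finitely many $H$-orbits.

These are also the orbits of the group $\widehat H\subset\prod GL_{n_i}$ preserving the flags that define $P$ and $Q$. The group $\widehat H$ and its point stabilizers on $\mathcal F$ are unit groups of finite-dimensional algebras, so they are smooth and connected. The stabilizers lie in Borel subgroups, so they are solvable. Each orbit is therefore CK by Lemma 1(3).

*Step 3.* Consider
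$$Z=\{(B,w)\in\mathcal F\times W: w\in U_B\}.$$
Over each $H$-orbit in $\mathcal F$ this is a vector bundle, so $Z$ is CK. By Step 1, the map $(h,B)\mapsto(hB,he)$ identifies $H\times X$ with an open subset of $Z$. Hence $X$ is CK by Lemma 1(1) and (4). ∎

## 6. The eleven orbits

For $G_2(a_1)$, the variety $X$ is closed in $\mathcal F=\mathbb P^1$, so it is CK. Sections 6.1–6.3 apply Proposition 4 to seven more orbits. Section 6.4 treats the last three directly.

### 6.1. The orbit $E_8(a_7)$

Here $V=\operatorname{Hom}(F,\bigwedge^2D)$ with $\dim F=4$ and $\dim D=5$. Identify $F$ with its image under $e$.

The general three-dimensional linear space $\mathbb P(F)\subset\mathbb P^9$ meets $\operatorname{Gr}(2,D)$ in five points $\omega_1,\dots,\omega_5$, any four of which are independent. Indeed, they form a general hyperplane section of the elliptic normal quintic $\operatorname{Gr}(2,D)\cap\mathbb P^4$. Let $\Pi_i\subset D$ be the plane corresponding to $\omega_i$.

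Choose a hyperplane $D_4\supset\Pi_1+\Pi_2$. There is a plane $D_2\subset D_4$ meeting each of $\Pi_1,\Pi_2,\Pi_3$ nontrivially: in $\mathbb P(D_4)$, take a line through a point of $\mathbb P(\Pi_3\cap D_4)$ that meets the lines $\mathbb P(\Pi_1)$ and $\mathbb P(\Pi_2)$.

Let $P$ be the stabilizer of the flags
$$D_2\subset D_4\qquad\text{and}\qquad F_2=\langle\omega_1,\omega_2\rangle\subset F_3=\langle\omega_1,\omega_2,\omega_3\rangle.$$
Then $\dim L/P=8+5=13$, and $e$ lies in
$$W_P=\{v: v(F_2)\subset D_2\wedge D_4,\ \ v(F_3)\subset D_2\wedge D\}.$$
The spaces $D_2\wedge D_4\subset D_2\wedge D$ have codimensions $5$ and $3$ in $\bigwedge^2D$. So $W_P$ has codimension $2\cdot5+3=13$, and $P$ is adapted.

In the same way, choose a plane $D_2'$ meeting $\Pi_1,\Pi_3,\Pi_4$ nontrivially. Let $Q$ be the stabilizer of $D_2'$ and $F_3'=\langle\omega_1,\omega_3,\omega_4\rangle$. Then $\dim L/Q=6+3=9$, and $e$ lies in
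$$W_Q=\{v: v(F_3')\subset D_2'\wedge D\},$$
which has codimension $3\cdot3=9$. So $Q$ is adapted.

An element $a\in A\cap P\cap Q$ permutes the five points and preserves the index sets $\{1,2\}$, $\{1,2,3\}$ and $\{1,3,4\}$. Hence it preserves every $\Pi_i$.

The elements of $GL(D)$ preserving every $\Pi_i$ are the units of an algebra, so they form a connected group. They preserve $F$, so this group maps to $A$, and its image contains $a$. Since $A$ is finite, $a=1$.

### 6.2. The orbits $F_4(a_3)$ and $F_4(a_2)$

For $F_4(a_3)$, the element $e$ is a pencil of conics with four base points $u_1,\dots,u_4$, no three of them collinear. Let $P$ be the Borel subgroup fixing $u_1$, the line $u_1u_2$, and the member $u_1u_2\cup u_3u_4$ of the pencil. Define $W_P$ by requiring that all members pass through $u_1$ and that this member contain the line. These are $2+2=\dim L/P$ linear conditions.

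Let $Q$ be the stabilizer of $u_3$. Define $W_Q$ by requiring that all members pass through $u_3$. These are $2=\dim L/Q$ conditions.

An element of $A\cap P\cap Q$ fixes all four base points. It therefore acts trivially on $\mathbb P^2$, hence also on the pencil, and so equals $1$.

For $F_4(a_2)$, the element $e$ consists of a pencil of binary quadratic forms and a vector, which gives a point $u\in\mathbb P^1$. Exactly two members of the pencil have a double root. These roots $u_1,u_2$ and the point $u$ are distinct.

Let $Q=L$, and let $P$ be the Borel subgroup fixing $u_1$ and the corresponding member. Requiring that this member have a double root at $u_1$ imposes $2=\dim L/P$ linear conditions, so $P$ is adapted. An element of $A\cap P$ fixes $u_1,u_2,u$, and so equals $1$ as before.

### 6.3. Square pencils: $E_6(a_3)$, $E_8(a_4)$, $E_7(a_5)$, $E_8(a_6)$

Here $e$ includes a pencil $D\rightrightarrows D'$ with $\dim D=\dim D'=d\in\{2,3\}$. Being general, it has $d$ distinct singular members. Their kernels are lines $\ell_i$ with $D=\bigoplus\ell_i$. The pencil maps $\ell_i$ into a line $\ell_i'$, and $D'=\bigoplus\ell_i'$.

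Let $Q=L$, and let $P$ be the stabilizer of the two complete flags defined by these ordered decompositions. Requiring that a pencil map the first flag into the second imposes $2\binom d2=\dim L/P$ linear conditions. So $P$ is adapted.

An element $a\in A\cap P$ permutes the $\ell_i$ and preserves their flag. It therefore fixes each $\ell_i$, each $\ell_i'$ and each singular member.

It also preserves the kernel of the composite map from $D'$ to the last space. This kernel is a line or a hyperplane in general position with respect to the $\ell_i'$. So $a$ acts by a scalar on $D'$, and hence on the later spaces, which are quotients of $D'$.

- If $d=3$, then $a$ fixes three members of the pencil, hence all of them. A nonsingular member identifies $\mathbb P(D)$ with $\mathbb P(D')$, so $a$ is trivial on $\mathbb P(D)$.
- If $d=2$, then $a$ fixes three points of $\mathbb P(D)$, namely $\ell_1$, $\ell_2$ and the image of the first arrow. So it is trivial on $\mathbb P(D)$, and hence fixes every member of the pencil.

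In both cases $a=1$.

### 6.4. Rectangular pencils: $E_7(a_4)$, $E_8(a_5)$, $E_8(b_6)$

Here the pencil has shape $d\rightrightarrows d+1$ with $d\in\{2,3\}$. We show that $X$ is filtered by products of affine spaces and affine quadrics.

Let $R_m$ be the space of forms of degree $m$ in $x,y$. By Kronecker's normal form, the general pencil is the multiplication map $R_1\otimes R_{d-1}\to R_d$, which is $GL_2$-invariant. We define a splitting $V=V'\oplus V''$ and a line of elements $e_s$, for $s\in\mathbb A^1$.

- If $d=2$, let $V''=R_1$ be the first arrow. Let $e'\in V'$ consist of the multiplication pencil and a last arrow, which is either the coefficient of $xy$ or the projection $R_2\to R_2/\langle xy\rangle$. Put $e_s=e'+(x+sy)$.
- If $d=3$, let $V''=R_3^*$ be the last arrow. We identify it with $R_3$, equivariantly up to a power of the determinant. Let $e'\in V'$ be the multiplication pencil. Put $e_s=e'+(x^2y+sy^3)$.

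In both cases $e'$ lies in the open orbit of $V'$. For $d=2$ this holds because the chosen kernel lies in the open $GL_2$-orbit of planes, or of lines, in $R_2$. So $(**)$ gives $[\mathfrak l,e']=V'$.

The map $L\times\mathbb A^1\to V$, $(g,s)\mapsto ge_s$, is smooth. Indeed, its differential at $(1,s)$ is surjective modulo $V''$, and its image contains $V''$:

- For $d=2$, scaling $V''$ gives $x+sy$, and $\partial_s$ gives $y$.
- For $d=3$, $\partial_s$ gives $y^3$, and $\mathfrak{sl}_2$ gives $x^3$, $x^2y$ and $xy^2$ modulo $y^3$.

The pullback of $U\to V$ along this smooth map is isomorphic to $L\times Z$, where
$$Z=\{(B,s)\in\mathcal F\times\mathbb A^1: e_s\in U_B\}.$$
Hence $Z$ is smooth.

The substitution $(x,y)\mapsto(x,ty)$, with the compensating action on the end spaces, defines a cocharacter of $L$ that sends $e_s$ to $e_{t^{d-1}s}$. So the $e_s$ with $s\ne0$ lie in one orbit, which is open by smoothness. We may therefore take $e=e_1$, and then $X=Z\cap\{s=1\}$.

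This cocharacter has distinct weights on each $k^{n_i}$. Its fixed points on $\mathcal F$ are thus isolated, and their attracting sets $C$ are Bruhat cells. Each nonempty $Z\cap(C\times\mathbb A^1)$ is the attracting set of one fixed point of $Z$. It is therefore an affine space with positive weights.

On this affine space, $s$ is a homogeneous polynomial of weight $d-1\le2$. If a linear term occurs in it, then $X\cap C$ is an affine space. Otherwise $s$ is a quadratic form, and
$$X\cap C\cong\mathbb A^m\times\Sigma_r,\qquad \Sigma_r=\{z_1^2+\dots+z_r^2=1\}.$$

The varieties $\Sigma_0$ and $\Sigma_1$ are finite. For $r\ge2$, write the equation as $uv+z_3^2+\dots+z_r^2=1$. The locus $u\neq0$ is $\mathbb G_m\times\mathbb A^{r-2}$, and the locus $u=0$ is $\mathbb A^1\times\Sigma_{r-2}$. By Lemma 1, every $\Sigma_r$ is CK, and hence so is $X$.

This completes the proof of Proposition 3, and with it the proof of the Theorem. ∎
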